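\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}[remark]{Problem}

\title{\bfseries Schur power matrix, permanental cofactors \\
and the sharp permanent-on-top inequality}
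\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soules conjectured that the permanent of a non-negative definite $n$ by $n$
matrix is the largest eigenvalue of its Schur power matrix. This is known to be
false. We find the inequality that replaces it: the largest eigenvalue is at
most $e^{\gamma n}$ times the permanent, where $\gamma$ is Euler's constant, and
$\gamma$ cannot be lowered, even for real matrices. The same constant is optimal
for the Hadamard product inequality of Bapat and Sunder, and we also find the
optimal constant in each fixed rank. For the matrix of permanental cofactors we
show that the optimal factor is $(1+o(1))\log n$. The matrices which attain it
also violate Bapat's monotonicity conjecture for the $q$-permanent. Finally we
prove a cofactor inequality proposed by Pate.

\par\noindent
{\bfseries 2020 Mathematics Subject Classification}: Primary 15A15,
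Secondary 15A42, 15A45, 15B48.
\par\noindent
{\bfseries Key Words}: permanent, immanant, Schur power matrix,
permanent-on-top conjecture, Hadamard product, $q$-permanent.
\end{abstract}

\section{Introduction}

Let $\cH_n$ be the set of $n$ by $n$ non-negative definite hermitian matrices.
For $A=(a_{ij})\in\cH_n$ and a function $c$ on the symmetric group $\fS_n$, put
\begin{equation}\label{dc}
d_c(A)=\sum_{\sigma\in\fS_n}c(\sigma)\prod_{i=1}^n a_{i\sigma(i)}.
\end{equation}
The determinant, the permanent, the immanants and the $\alpha$-determinants are
all of this form. Matsumoto \cite{M} introduced pfaffian analogues of the last
two and, with point processes in view, asked when the $\alpha$-pfaffian is
non-negative. The corresponding question for $\alpha$-determinants was answered
by Br\"and\'en \cite{Br}.

When $c$ is a positive definite function with $c(\mathrm{id})=1$, the lower end
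of the range of \eqref{dc} is classical: $d_c(A)\ge\det(A)$ by Schur's theorem.
We study the upper end. It is governed by the largest eigenvalue $\Lambda(A)$ of
the \emph{Schur power matrix}
$$
\pi(A)=\Bigl(\prod_{t=1}^n a_{\sigma(t)\tau(t)}\Bigr)_{\sigma,\tau\in\fS_n},
$$
since $d_c(A)\le\Lambda(A)$ for all such $c$ (Proposition \ref{PropPD}). The
permanent is an eigenvalue of $\pi(A)$, and Soules made the following
\emph{permanent-on-top conjecture}.

\begin{conj}[\cite{So}]\label{POT}
$\Lambda(A)=\per(A)$ for every $A\in\cH_n$.
\end{conj}

It would have implied Lieb's permanental dominance conjecture \cite{L}, which is
the inequality $d_c(A)\le\per(A)$ for normalized characters $c$ of subgroups of
$\fS_n$. It would also have implied two conjectures of Bapat and Sunder
\cite{BS1,BS2}. The first says that $\per(A\circ B)\le\per(A)\prod_i b_{ii}$,
where $\circ$ is the Hadamard product. The second says that $\per(A)$ is the
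largest eigenvalue of
$$
F_A=\bigl(a_{ij}\per A(i|j)\bigr)_{1\le i,j\le n},
$$
where $A(i|j)$ is $A$ with row $i$ and column $j$ deleted.

Shchesnovich \cite{Sh} disproved Conjecture \ref{POT}, and Drury
\cite{D1,D2,D3} disproved both conjectures of Bapat and Sunder. Seron, Novo and
Cerf \cite{SNC} interpreted the failure of the first as anomalous bunching of
bosons and gave a family with growing violation. The survey \cite{W} then asks
for new bounds on the eigenvalues of $\pi(A)$. One such bound follows from
\cite{AGOS}, where a diagonal matrix $D\ge A$ with
$\det(D)\le e^{(1+\gamma)n}\per(A)$ is constructed. It gives
$\Lambda(A)\le e^{(1+\gamma)n}\per(A)$. Here $\gamma=0.5772\ldots$ is Euler's
constant.

Our main goal is the optimal form of Conjecture \ref{POT}. A \emph{correlation
matrix} is an element of $\cH_n$ with unit diagonal.

\begin{thm}\label{THM-main}
For every $A\in\cH_n$,
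\begin{equation}\label{main}
\Lambda(A)\le e^{\gamma n}\per(A).
\end{equation}
The constant $\gamma$ is best possible. Indeed, if $\gamma'<\gamma$, then for
every sufficiently large $n$ there is a real $n$ by $n$ correlation matrix $A$
with
$$
\Lambda(A)\ge\per(A\circ A)>e^{\gamma' n}\per(A).
$$
\end{thm}

Thus $\per(A\circ B)\le e^{\gamma n}\per(A)\prod_i b_{ii}$ is the optimal
exponential form of the first conjecture of Bapat and Sunder. For matrices of
rank $d$ the optimal constant is $H_{d-1}-\log d$, where
$H_k=1+\frac12+\dots+\frac1k$ (Theorem \ref{THM-rank}).

The proof of \eqref{main} squeezes a concave variational problem between
$\Lambda(A)$ and $e^{\gamma n}\per(A)$. This problem and the comparison with the
permanent by Jensen's inequality come from work on approximation algorithms
\cite{AGOS,YP,AE}, and so does the use of equidistributed vectors. The new
ingredient is an operator inequality on the whole tensor power (Proposition
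\ref{PropOp}). It bounds all the eigenvalues of $\pi(A)$ by the quantity which in
\cite{AE} bounds the permanent.

Our second goal is the optimal form of the second conjecture of Bapat and
Sunder. In Drury's counterexample \cite{D3} the excess is about $1.7\%$.

\begin{thm}\label{THM-cof}
For every $A\in\cH_n$, the largest eigenvalue of $F_A$ satisfies
$$
\lambda_{\max}(F_A)\le(4+H_{n-1})\per(A).
$$
Moreover there are $A_n\in\cH_n$ with $\per(A_n)>0$ and
$\lambda_{\max}(F_{A_n})=(1+o(1))\log n\cdot\per(A_n)$ as $n\to\infty$.
\end{thm}

As a by-product, the same matrices show that the $q$-permanent need not increase
with $q$ (Corollary \ref{Cor-q}).

Our third goal is a consequence of the second conjecture which survived the
counterexamples. Pate \cite{P} asked for a proof of it, and it is listed as open
in \cite{W}.

\begin{thm}\label{THM-Pate}
For every $A\in\cH_n$ with $n\ge2$,
$$
a_{11}\per A(1|1)-a_{12}\per A(1|2)-a_{21}\per A(2|1)+a_{22}\per A(2|2)
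\le 2\per(A).
$$
\end{thm}

We do not settle Lieb's conjecture. Theorem \ref{THM-main} proves it only up to
the factor $e^{\gamma n}$, and shows that no bound on $\Lambda(A)$ alone can
lower the exponent. For recent exact results see \cite{Li} (immanants with
$n\le15$), \cite{Ze} (all subgroups with $n=4$) and \cite{Zh} (Chollet's
inequality $\per(A\circ B)\le\per(A)\per(B)$).

\section{Schur power matrix}

\subsection{Basic facts}

Inner products are antilinear in the first argument. We write
$a_{ij}=\ip{v_i}{v_j}$ with $v_1,\dots,v_n\in\bC^d$. If some $v_i$ is zero, then
both sides of each of our upper bounds vanish, so we assume $v_i\ne0$.

Give $\bC[z_1,\dots,z_d]$ the inner product in which the monomials are
orthogonal and $\norm{z_1^{k_1}\cdots z_d^{k_d}}^2=k_1!\cdots k_d!$. The adjoint
of multiplication by $z_k$ is $\partial/\partial z_k$. For $v\in\bC^d$ let
$\ell_v$ be the linear form whose coefficients are the coordinates of $v$. It is
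well known that
\begin{equation}\label{Fock}
\ip{\ell_{u_1}\cdots\ell_{u_n}}{\ell_{v_1}\cdots\ell_{v_n}}
=\per\bigl(\ip{u_i}{v_j}\bigr)_{1\le i,j\le n}.
\end{equation}
Let $z$ be a standard complex Gaussian vector in $\bC^d$ and let $u$ be uniform
on the unit sphere of $\bC^d$. Then
\begin{equation}\label{Wick}
\per(A)=\bE\prod_{i=1}^n|\ip{v_i}{z}|^2
=\frac{(n+d-1)!}{(d-1)!}\,\bE\prod_{i=1}^n|\ip{v_i}{u}|^2,
\end{equation}
and for any non-zero $v$,
\begin{equation}\label{logs}
\bE\log|\ip{v}{z}|^2=\log\norm{v}^2-\gamma,\qquad
\bE\log|\ip{v}{u}|^2=\log\norm{v}^2-H_{d-1}.
\end{equation}
Pairing $\ell_{v_1}\cdots\ell_{v_n}$ with $\ell_e^n$ and using the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{point}
\per(A)\ge n!\prod_{i=1}^n|\ip{v_i}{e}|^2
\qquad\text{for every unit vector $e$}.
\end{equation}

The matrix $\pi(A)$ is the Gram matrix of the tensors
$v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}$. Hence $\Lambda(A)$ is the
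largest eigenvalue of the operator
\begin{equation}\label{M}
M=\sum_{\sigma\in\fS_n}K_{\sigma(1)}\otimes\dots\otimes K_{\sigma(n)},
\qquad K_i=v_iv_i^*,
\end{equation}
on $(\bC^d)^{\otimes n}$. The next fact is standard (see \cite{BS2}).

\begin{prop}\label{PropPD}
If $c$ is a positive definite function on $\fS_n$ with $c(\mathrm{id})=1$, then
$d_c(A)\le\Lambda(A)$. In particular $\per(A\circ B)\le\Lambda(A)$ for every
correlation matrix $B$.
\end{prop}

\begin{proof}
The matrix $C=(c(\tau\sigma^{-1}))_{\sigma,\tau}$ is non-negative definite and
has trace $n!$. Therefore
$n!\,d_c(A)=\tr(\pi(A)\,{}^tC)\le n!\,\Lambda(A)$. For the last claim take
$c(\sigma)=\prod_i b_{i\sigma(i)}$, for which $C=\pi(B)$.
\end{proof}

\subsection{An operator inequality}

We dominate $M$ by the tensor power of a single matrix.

\begin{prop}\label{PropOp}
Let $g_0$ be a positive definite $d$ by $d$ matrix, let $b_1,\dots,b_n>0$, and
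put $g=g_0+\sum_i b_iK_i$. Then
$$
M\le\frac{e^{-n}}{b_1\cdots b_n}\,\frac{\det g}{\det g_0}\;g^{\otimes n}.
$$
\end{prop}

The proof inserts one vector at a time, by means of the following lemma.

\begin{lem}\label{LemStep}
Let $h$ be positive definite, let $K\ge0$ have rank one, and put $h'=h+K$. For
every $j\ge1$,
$$
\sum_{t=1}^j h^{\otimes(t-1)}\otimes K\otimes h^{\otimes(j-t)}
\le\frac1e\,\frac{\det h'}{\det h}\;h'^{\,\otimes j}.
$$
\end{lem}

\begin{proof}
Multiply on both sides by $(h'^{-1/2})^{\otimes j}$. This reduces the claim to
the case $h'=I$, $K=xP$, $h=I-xP$, where $P$ is an orthogonal projection of rank
one and $0<x<1$. The ratio $\det h/\det h'$ is unchanged and equals $1-x$.

Take an orthonormal basis of $\bC^d$ whose first vector spans the range of $P$.
The left hand side is diagonal in the product basis. On a basis tensor in which
the first vector occurs $N$ times, its eigenvalue is $Nx(1-x)^{N-1}$. Since
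$$
Nx(1-x)^N\le Nx\,e^{-Nx}\le 1/e,
$$
every eigenvalue is at most $1/(e(1-x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropOp}]
Let $M_j$ be the operator \eqref{M} formed from $b_1K_1,\dots,b_jK_j$, with
$M_0=1$, and put $g_j=g_0+b_1K_1+\dots+b_jK_j$. Sort the permutations by the
position of $j$. This gives $M_j=\Psi_j(M_{j-1})$, where $\Psi_j(X)$ is the sum
over $t=1,\dots,j$ of the operator which acts as $b_jK_j$ on the $t$-th factor
and as $X$ on the other $j-1$ factors.

The linear map $\Psi_j$ preserves the order of hermitian operators, and Lemma
\ref{LemStep} says that
$$
\Psi_j\bigl(g_{j-1}^{\otimes(j-1)}\bigr)
\le\frac1e\,\frac{\det g_j}{\det g_{j-1}}\;g_j^{\otimes j}.
$$
By induction $M_j\le e^{-j}(\det g_j/\det g_0)\,g_j^{\otimes j}$. Finally
$M_n=b_1\cdots b_nM$.
\end{proof}

\subsection{Proof of Theorem \ref{THM-main}: the upper bound}

Following \cite{AE}, consider the function
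$$
\Phi(X)=\sum_{i=1}^n\log\ip{v_i}{Xv_i}+\log\det X-\tr X+d
$$
of a positive definite $d$ by $d$ matrix $X$. It tends to $-\infty$ at the
boundary of the cone and at infinity, so it has a maximum point. From now on $X$
denotes this point, and $t_i=\ip{v_i}{Xv_i}$. The gradient vanishes at $X$, that
is,
\begin{equation}\label{crit}
X^{-1}+\sum_{i=1}^n t_i^{-1}K_i=I.
\end{equation}
Multiplying by $X$ and taking the trace, we find $\tr X=n+d$. Hence
$$
e^{\Phi(X)}=e^{-n}\,t_1\cdots t_n\det X .
$$
Apply Proposition \ref{PropOp} with $g_0=X^{-1}$ and $b_i=1/t_i$. By
\eqref{crit} we have $g=I$, and so
\begin{equation}\label{upper}
\Lambda(A)\le e^{-n}\,t_1\cdots t_n\det X=e^{\Phi(X)}.
\end{equation}

Next let $y=X^{1/2}z$ be a complex Gaussian vector with covariance $X$. Changing
the measure in \eqref{Wick}, we have
$$
\per(A)=\bE\Bigl[\det X\cdot e^{-\norm{y}^2+\ip{y}{X^{-1}y}}
\prod_{i=1}^n|\ip{v_i}{y}|^2\Bigr].
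$$
Jensen's inequality and \eqref{logs} give
$$
\log\per(A)\ge\log\det X-\tr X+d+\sum_{i=1}^n(\log t_i-\gamma)=\Phi(X)-\gamma n.
$$
Together with \eqref{upper}, this proves \eqref{main}. \qed

\begin{cor}
Let $A,B\in\cH_n$ and let $\chi$ be a character of a subgroup $G$ of $\fS_n$.
Then
$$
\frac1{\chi(\mathrm{id})}\sum_{\sigma\in G}\chi(\sigma)\prod_{i=1}^n a_{i\sigma(i)}
\le e^{\gamma n}\per(A),\qquad
\per(A\circ B)\le e^{\gamma n}\per(A)\prod_{i=1}^n b_{ii}.
$$
\end{cor}

\begin{proof}
The function $\chi/\chi(\mathrm{id})$, extended by zero, is positive definite on
$\fS_n$. For the second inequality, rescale $B$ to a correlation matrix; both
sides vanish if some $b_{ii}=0$. Now use Proposition \ref{PropPD} and
\eqref{main}.
\end{proof}

\subsection{Fixed rank and optimality}

Put $\gamma_d=H_{d-1}-\log d$. This sequence increases to $\gamma$. Put also
$$
\mu(A)=\max_\rho\prod_{i=1}^n\ip{v_i}{\rho v_i},
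$$
where $\rho$ runs over the non-negative definite matrices of trace one.

\begin{thm}\label{THM-rank}
Let $A\in\cH_n$ have rank at most $d$, and put $C_{n,d}=(e(n+d)/d)^d$. Then
\begin{equation}\label{rank}
n!\,\mu(A)\le\Lambda(A)\le C_{n,d}\;n!\,\mu(A),\qquad
\Lambda(A)\le C_{n,d}\;e^{\gamma_dn}\per(A).
\end{equation}
Conversely, for fixed $d$ there are correlation matrices $A_n\in\cH_n$ of rank
at most $d$, and also real ones of rank at most $2d$, such that
\begin{equation}\label{sharp}
\per(A_n\circ\overline{A_n})\ge e^{\gamma_dn-o(n)}\per(A_n)\qquad(n\to\infty).
\end{equation}
\end{thm}

\begin{proof}
The first inequality holds because
$\tr(M\rho^{\otimes n})=n!\prod_i\ip{v_i}{\rho v_i}$ and
$\tr\rho^{\otimes n}=1$.

For the second we use \eqref{upper}. Since $\tr X=n+d$, we have
$t_1\cdots t_n\le(n+d)^n\mu(A)$ and $\det X\le((n+d)/d)^d$. It remains to note
that $e^{-n}(n+d)^n\le e^d\,n^ne^{-n}\le e^d\,n!$.

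For the third, let $\rho$ attain $\mu(A)$ and put $y=\rho^{1/2}u$. By
\eqref{logs},
$$
\bE\log|\ip{v_i}{y}|^2=\log\ip{v_i}{\rho v_i}-H_{d-1},
$$
while $\bE\log\norm{y}^2\le\log\bE\norm{y}^2=-\log d$. Apply \eqref{point} to
$y/\norm{y}$, take logarithms and average. We obtain
$\per(A)\ge n!\,\mu(A)e^{-\gamma_dn}$, as was observed in \cite{YP}. This proves
\eqref{rank}.

We turn to \eqref{sharp}. Let $A$ be the Gram matrix of $n$ unit vectors $v_i$
in $\bC^k$. Then $A\circ\overline A$ is the Gram matrix of the vectors
$v_i\otimes\overline{v_i}$. Each of them has inner product $k^{-1/2}$ with the
unit vector $k^{-1/2}\sum_s e_s\otimes e_s$. So \eqref{point} and \eqref{Wick}
give
\begin{equation}\label{two}
\per(A\circ\overline A)\ge\frac{n!}{k^n},\qquad
\per(A)\le n!\,(n+1)^{k-1}\max_{\norm{e}=1}\prod_{i=1}^n|\ip{v_i}{e}|^2 .
\end{equation}

Take a sequence $v_1,v_2,\dots$ which is equidistributed either on the unit
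sphere of $\bC^d$, with $k=d$, or on the unit sphere of $\bR^{2d}$, with $k=2d$.
Let $v$ be uniform on the same sphere. For $\varepsilon>0$ the function
$\log(|\ip{v}{e}|^2+\varepsilon)$ is uniformly continuous in $(v,e)$. Its
averages over $v_1,\dots,v_n$ therefore converge uniformly in $e$, and
\begin{equation}\label{equi}
\limsup_{n\to\infty}\,\max_{\norm{e}=1}\frac1n\sum_{i=1}^n\log|\ip{v_i}{e}|^2
\le\max_{\norm{e}=1}\bE\log\bigl(|\ip{v}{e}|^2+\varepsilon\bigr).
\end{equation}

In the complex case the expectation does not depend on $e$, and it decreases to
$-H_{d-1}$ as $\varepsilon\to0$.

In the real case, multiply $e$ by a phase so that its real and imaginary parts
are orthogonal. Then $|\ip{v}{e}|^2$ has the law of $s\xi^2+(1-s)\eta^2$, where
$0\le s\le1$ and $\xi,\eta$ are two coordinates of $v$. The expectation is
concave in $s$ and symmetric about $1/2$, so it is largest at $s=1/2$. Now
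$\xi^2+\eta^2$ has the law of the squared modulus of one coordinate of a uniform
unit vector of $\bC^d$. Hence the right hand side of \eqref{equi} decreases to
$-H_{d-1}-\log2$.

In both cases the limit is $-\gamma_d-\log k$, and \eqref{sharp} follows from
\eqref{two}.
\end{proof}

Given $\gamma'<\gamma$, choose $d$ with $\gamma_d>\gamma'$. The real matrices in
\eqref{sharp} and Proposition \ref{PropPD} then give the second assertion of
Theorem \ref{THM-main}, whose proof is now complete.

\begin{remark}
If $d=o(n)$, then $C_{n,d}=e^{o(n)}$. In this range \eqref{rank} determines
$\log\Lambda(A)$ up to $o(n)$ for every single matrix $A$. Thus the largest
eigenvalue is described by mixed states $\rho$, whereas by \eqref{Wick} and
\eqref{point} the permanent is described to the same accuracy by pure states.
\qed
\end{remark}

\section{Permanental cofactors}

Put $p_i=\prod_{k\ne i}\ell_{v_k}$. By \eqref{Fock}, $F_A$ is the Gram matrix of
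the vectors $v_i\otimes p_i$. In particular it is non-negative definite.

\subsection{Proof of Theorem \ref{THM-cof}: the upper bound}

We use the following theorem of Lieb.

\begin{lem}[\cite{L}]\label{Lieb}
Let $A\in\cH_n$ and $I\subset\{1,\dots,n\}$. Let $c_r$ be the sum of
$\prod_i a_{i\sigma(i)}$ over all $\sigma$ with $\#(\sigma(I)\cap I)=r$. Then
$c_r\ge0$ for every $r$. \qed
\end{lem}

Consider the seminorm $|x|_F=\ip{x}{F_Ax}^{1/2}$ on $\bC^n$. For the indicator
vector $1_I$ of a set $I$, Lemma \ref{Lieb} gives
$$
|1_I|_F^2=\sum_{i,j\in I}a_{ij}\per A(i|j)=\sum_r r\,c_r\le\#I\cdot\per(A).
$$
Let $x$ have non-negative entries. After relabelling we may assume
$x_1\ge\dots\ge x_n$, and we put $x_{n+1}=0$. Then
$x=\sum_j(x_j-x_{j+1})1_{\{1,\dots,j\}}$, so that
$$
\frac{|x|_F}{\sqrt{\per(A)}}\le\sum_{j=1}^n(x_j-x_{j+1})\sqrt j
=\sum_{j=1}^n x_j\bigl(\sqrt j-\sqrt{j-1}\bigr)
\le\norm{x}\sqrt{1+\tfrac14H_{n-1}} .
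$$
In the last step we used $(\sqrt j-\sqrt{j-1})^2\le1/(4(j-1))$ for $j\ge2$.

A general $x\in\bC^n$ is $x^{(1)}-x^{(2)}+\sqrt{-1}\,(x^{(3)}-x^{(4)})$, where
the $x^{(k)}$ have non-negative entries and
$\sum_k\norm{x^{(k)}}^2=\norm{x}^2$. Then $\sum_k\norm{x^{(k)}}\le2\norm{x}$,
and therefore $|x|_F^2\le(4+H_{n-1})\per(A)\norm{x}^2$. \qed

\subsection{Proof of Theorem \ref{THM-cof}: the examples}

For $w_1,\dots,w_n\in\bC$ let $A(w)$ be the Gram matrix of the vectors
$v_i=(1,w_i)\in\bC^2$. We place the $w_i$ on concentric regular polygons. The
points can then be large, while the permanent stays close to $n!$.

\begin{lem}\label{Rings}
Let $0<\theta<1$, $m\ge2$ and $L\ge1$, and assume $19\theta^m<1$. Put $n=Lm$ and
$$
r_l^2=\theta\,\frac{L+1-l}{l}\qquad(1\le l\le L).
$$
There are regular $m$-gons centered at $0$, of radii $r_1,\dots,r_L$, whose
vertices $w_1,\dots,w_n$ satisfy
$$
\per A(w)\le\frac{n!}{1-19\theta^m}.
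$$
\end{lem}

\begin{proof}
Rotate the polygons independently and uniformly. Then
$$
\prod_{i=1}^n(z_1+w_iz_2)=\prod_{l=1}^L(z_1^m+y_lz_2^m),
$$
where $|y_l|=r_l^m$ and the arguments of the $y_l$ are independent and uniform.
Put $\rho_l=(L+1-l)/l$, and let $e_s$ denote the elementary symmetric
polynomial. By \eqref{Fock},
\begin{equation}\label{mean}
\frac{\bE\per A(w)}{n!}=\sum_{s=0}^L\binom{n}{sm}^{-1}\theta^{sm}\,
e_s(\rho_1^m,\dots,\rho_L^m).
\end{equation}

The product of any $s$ distinct terms of the sequence $(\rho_l)$ is at most
$\rho_1\cdots\rho_s=\binom Ls$. Since $\rho_l\le L/l$, the product formula for
$\sinh(\pi t)/(\pi t)$ gives
$$
e_s(\rho_1^2,\dots,\rho_L^2)\le\frac{(\pi L)^{2s}}{(2s+1)!}
\le\Bigl(\frac{\pi^2}{4}\Bigr)^s\Bigl(\frac{L^s}{s!}\Bigr)^2
\le\Bigl(\frac{\pi^2e^2}{4}\Bigr)^s\binom Ls^2 .
$$
Here we used $(2s+1)!\ge4^s(s!)^2$ and
$\binom Ls\ge(L/s)^s\ge L^s/(e^ss!)$. As $\pi^2e^2/4<19$, it follows that
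$$
e_s(\rho_1^m,\dots,\rho_L^m)\le\binom Ls^{m-2}e_s(\rho_1^2,\dots,\rho_L^2)
\le19^s\binom Ls^m\le19^s\binom{n}{sm}.
$$
So \eqref{mean} is at most $\sum_{s\ge0}(19\theta^m)^s$, and some choice of the
rotations does at least as well as the mean.
\end{proof}

Let $A=A(w)$ be as in the lemma. The unit vector
$(0,1)\otimes z_1^{n-1}/\sqrt{(n-1)!}$ has inner product $\sqrt{(n-1)!}\,w_i$
with $v_i\otimes p_i$. Since $F_A$ is the Gram matrix of the latter vectors,
$$
\lambda_{\max}(F_A)\ge(n-1)!\sum_{i=1}^n|w_i|^2
=n!\,\frac{\theta}{L}\sum_{l=1}^L\frac{L+1-l}{l}\ge n!\,\theta\,(H_L-1).
$$
Hence
$$
\frac{\lambda_{\max}(F_A)}{\per(A)}\ge\theta\,(1-19\theta^m)(H_L-1).
$$
Adding an identity block to $A$ does not decrease this ratio. So the same bound
is attained in every order $n\ge m$, with $L=\lfloor n/m\rfloor$. Divide by
$\log n$ and let first $n\to\infty$, then $m\to\infty$, and finally
$\theta\to1$. Together with the upper bound, this completes the proof of Theorem
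\ref{THM-cof}. \qed

\subsection{An application to the $q$-permanent}

The $q$-permanent $P_q(A)$ is \eqref{dc} with $c(\sigma)=q^{\inv(\sigma)}$, where
$\inv(\sigma)$ is the number of inversions. Like the $\alpha$-determinant, it
passes from $\det(A)$ to $\per(A)$ as its parameter runs from $-1$ to $1$. Bapat
\cite{Ba} (see also \cite{BL}) conjectured that it is increasing on $[-1,1]$ when
$A$ is positive definite. We record that Lemma \ref{Rings} refutes this, without
claiming priority for the refutation.

\begin{cor}\label{Cor-q}
There is a positive definite matrix $A$ with $\frac{d}{dq}P_q(A)<0$ at $q=1$.
\end{cor}

\begin{proof}
Take $A=A(w)$ from Lemma \ref{Rings} with $\theta=9/10$ and $m=L\to\infty$, so
that $\per(A)\le(1+o(1))\,n!$. Number the points so that $x_i=\re w_i$ is
non-decreasing, and put $p_{ij}=\prod_{k\ne i,j}\ell_{v_k}$.

We have $\binom n2-2\inv(\sigma)=\sum_{i<j}\sgn(\sigma(j)-\sigma(i))$ and
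$a_{ik}a_{jl}-a_{il}a_{jk}=\overline{(w_j-w_i)}\,(w_l-w_k)$. Therefore
\begin{align*}
\binom n2\per(A)-2\,\frac{d}{dq}P_q(A)\Big|_{q=1}
&=\sum_{i<j}\sum_{k<l}(a_{ik}a_{jl}-a_{il}a_{jk})\ip{p_{ij}}{p_{kl}}\\
&=\Bigl\lVert\sum_{i<j}(w_j-w_i)\,p_{ij}\Bigr\rVert^2
\ge(n-2)!\,\Bigl(\sum_{i<j}|x_i-x_j|\Bigr)^2 .
\end{align*}
The last step keeps only the real part of the coefficient of $z_1^{n-2}$.

The empirical distribution of the $w_i/\sqrt\theta$ converges weakly to the law
with density $\pi^{-1}(1+|w|^2)^{-2}$. The real part of this law has distribution
function $G(x)=\frac12(1+x/\sqrt{1+x^2})$, and its mean absolute difference is
$2\int G(1-G)\,dx=\pi/2$. By lower semicontinuity,
$$
\sum_{i<j}|x_i-x_j|\ge\bigl(\pi\sqrt\theta/4-o(1)\bigr)n^2 .
$$
Consequently
$$
2\,\frac{d}{dq}P_q(A)\Big|_{q=1}
\le n!\,n^2\Bigl(\frac12-\frac{\theta\pi^2}{16}+o(1)\Bigr).
$$
This is negative for large $n$, because $\theta\pi^2>8$. Finally, replace $A$ by
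$A+\varepsilon I$ with $\varepsilon>0$ small.
\end{proof}

\section{Pate's inequality}

In this section we prove Theorem \ref{THM-Pate}. Multiplying $v_1$ or $v_2$ by a
non-zero scalar multiplies both sides by the same positive number. So we may
assume $a_{11}=a_{22}=1$ and $a_{12}=a\in[0,1]$. Put $\alpha=(1+a)/2$ and
$\beta=(1-a)/2$, and choose coordinates with $d\ge2$ in which
$$
\ell_1:=\ell_{v_1}=\sqrt\alpha\,z_1+\sqrt\beta\,z_2,\qquad
\ell_2:=\ell_{v_2}=\sqrt\alpha\,z_1-\sqrt\beta\,z_2 .
$$
Write $\partial_k=\partial/\partial z_k$, and define
$$
S=a+\alpha z_1\partial_1-\beta z_2\partial_2,\qquad
Y=z_1\partial_2-z_2\partial_1 .
$$
The operator $S$ is self-adjoint and $Y$ is skew-adjoint. The theorem rests on
the following estimate.

\begin{lem}\label{LemPate}
For every polynomial $p$,
$$
\ip{p}{S(S+a)p}+\alpha\beta\,\norm{Yp}^2\ge0 .
$$
\end{lem}

\begin{proof}
Both $S$ and $Y$ preserve the total degree in $z_1,z_2$ and do not involve the
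other variables. So we may assume $p=\sum_{j=0}^Nc_jf_j$, where
$f_j=z_1^jz_2^{N-j}/\sqrt{j!(N-j)!}$. We have $Sf_j=s_jf_j$ with
$s_j=a+j-\beta N$, and
$$
Yf_j=\sqrt{(j+1)(N-j)}\,f_{j+1}-\sqrt{j(N-j+1)}\,f_{j-1}.
$$
The number $s_j(s_j+a)$ is negative only if $-a<s_j<0$. Since $a\le1$, this
happens for at most one $j$. If there is no such $j$, there is nothing to prove.

Otherwise fix this $j$. Then $s_j(s_j+a)\ge-a^2/4$. The inequality $s_j<0$ means
$\beta(N-j)>a+\alpha j$, so $j<N$ and
$$
\kappa:=\alpha\beta(j+1)(N-j)\ge\alpha a\ge a^2 .
$$
Put $\kappa'=\alpha\beta(j+2)(N-j-1)$, so that $0\le\kappa'\le2\kappa$. Put
$c_{j+2}=0$ if $j+2>N$. Note that $s_{j+2}=s_j+2$ satisfies
$s_{j+2}(s_{j+2}+a)\ge2(2-a)\ge2$.

In $\norm{Yp}^2$ keep only the coefficient of $f_{j+1}$, and in
$\ip{p}{S(S+a)p}$ keep only the terms $j$ and $j+2$. All discarded terms are
non-negative. The expression in the lemma is therefore at least
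$$
-\frac{a^2}4|c_j|^2+2|c_{j+2}|^2
+\bigl|\sqrt\kappa\,c_j-\sqrt{\kappa'}\,c_{j+2}\bigr|^2
\ge\Bigl(\frac{2\kappa}{2+\kappa'}-\frac{a^2}4\Bigr)|c_j|^2,
$$
where we minimized over $c_{j+2}$. Finally,
$2\kappa/(2+\kappa')\ge\kappa/(1+\kappa)\ge a^2/(1+a^2)\ge a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-Pate}]
Put $p=\prod_{i\ge3}\ell_{v_i}$. By \eqref{Fock}, the left hand side of the
inequality equals
$$
E=\norm{\ell_1p}^2+\norm{\ell_2p}^2-2a\re\ip{\ell_1p}{\ell_2p}.
$$
Let $D_k$ be the adjoint of multiplication by $\ell_k$. As $\norm{v_k}=1$, we
have $\norm{\ell_kf}^2=\norm{f}^2+\norm{D_kf}^2$ for every polynomial $f$. Hence
$$
\per(A)=\norm{\ell_1\ell_2p}^2=\norm{\ell_2p}^2+\norm{D_1\ell_2p}^2
=\norm{\ell_1p}^2+\norm{D_2\ell_1p}^2 .
$$
A direct computation gives $D_1\ell_2=S+\sqrt{\alpha\beta}\,Y$ and
$D_2\ell_1=S-\sqrt{\alpha\beta}\,Y$. By the parallelogram law and the
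skew-adjointness of $Y$,
\begin{align*}
2\per(A)-E&=\norm{D_1\ell_2p}^2+\norm{D_2\ell_1p}^2+2a\re\ip{p}{D_1\ell_2p}\\
&=2\bigl(\norm{Sp}^2+\alpha\beta\,\norm{Yp}^2+a\ip{p}{Sp}\bigr).
\end{align*}
This is non-negative by Lemma \ref{LemPate}.
\end{proof}

The examples in Theorem \ref{THM-main} can be taken real, but those in Theorem
\ref{THM-cof} are complex. Drury \cite{D3} conjectures that
$\lambda_{\max}(F_A)=\per(A)$ for real $A\in\cH_n$. This leads to the following
question.

\begin{problem}
How does the supremum of $\lambda_{\max}(F_A)/\per(A)$ over real $A\in\cH_n$
behave as $n\to\infty$? \qed
\end{problem}

\end{document}
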